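\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\K}{\mathbf{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hill}{\mathcal{H}}

\begin{document}

\title{Capture of Geodesics by the Weyl-Bach Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how timelike and null geodesics approach the Weyl-Bach ring of mass $M$ and radius $a$. An open set of them is captured by the inner rim, at infinite affine parameter and with curvature tending to zero. The only other approach is a collision with the outer rim, which occurs for a one-parameter family of orbits at each energy and angular momentum. Hence almost every causal geodesic is complete. We exhibit a torus that no causal geodesic can leave after entering it. Below a critical energy $E_*$ every particle tends to the ring, and almost every particle is captured. We prove that $E_*=e^{-M/a}$ for $M\ge 16a/3$, and that $\ln E_*=\frac{2M}{\pi a}\ln\frac Ma+O(M/a)$ for light rings.

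\medskip\noindent PACS numbers: 04.20.-q, 04.20.Dw, 04.20.Jb
\end{abstract}

\section{Introduction}

A thin ring is the simplest model for matter that encircles a compact body. In General Relativity the standard static ring is the solution of Bach and Weyl \cite{BW}, and it is often superposed on a black hole in studies of orbital motion \cite{SS,WSS}. Its potential is that of a uniform Newtonian circle, but its geometry depends strongly on the side from which the ring is approached \cite{Hoen,SZZ}.

D'Afonseca, Letelier and Oliveira \cite{DLO} integrated some of its geodesics numerically. Their particles were turned away from the outer rim and drifted towards the inner rim without reaching it in finite proper time. They suggested that this behavior is generic. Semer\'ak \cite{Sem} analyzed the contrast between the two rims through lengths, curvature and special geodesics, and refers to \cite{DLO} for generic geodesics. For the related Curzon solution, Scott and Szekeres \cite{ScSz} used geodesics to show that a directional singularity can hide a new region at infinity. We know of no proof of the behavior seen in \cite{DLO}, nor of a criterion that tells which particles follow it.

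Our aim is to supply both. We classify all causal geodesics that tend to the ring, for every mass, energy and angular momentum. This confirms the capture seen in \cite{DLO}, gives its rate, and identifies all the exceptions. We then ask for which energies capture is the fate of almost every particle. We find the threshold exactly for heavy rings and asymptotically for light ones, and we bound it explicitly for all rings.

Sect.~\ref{EQ} reduces the geodesic equations to motion in a plane in which the ring lies at infinity, and Sect.~\ref{POT} expresses the metric functions in that plane. Sect.~\ref{NEAR} contains the classification (Theorem~\ref{T1}), a law of reflection at the outer rim, and the torus of no return (Theorem~\ref{T2}). Sect.~\ref{LOW} treats the global motion and the critical energy (Theorems~\ref{T3} and~\ref{T4}). Some inequalities for elliptic integrals are proved in Appendix~A.

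\section{The Equations of Motion}\label{EQ}

Throughout, $M>0$ and $a>0$ are arbitrary, and
\[
m=M/a,\qquad \nu=m/\pi .
\]

\subsection{Causal Geodesics}

The spacetime is $\mathbb R\times(\mathbb R^3\setminus\text{ring})$, where the ring is the circle $r=a$, $z=0$. Its metric is
\[
g=e^{-2U}dt^2-e^{2U}\left[e^{2\gamma}(dr^2+dz^2)+r^2d\varphi^2\right].
\]
Here $-U$ is the Newtonian potential of the ring. The function $\gamma$ vanishes on the axis and at spatial infinity, and satisfies
\begin{equation}\label{quad}
\gamma_{,r}-i\gamma_{,z}=r\,(U_{,r}-iU_{,z})^2 .
\end{equation}

All geodesics below are causal, future directed and inextendible, with affine parameter $\tau$. We put $\epsilon=1$ for timelike geodesics, where $\tau$ is proper time, and $\epsilon=0$ for null ones. The energy $E=e^{-2U}\dot t>0$ and the angular momentum $L=r^2e^{2U}\dot\varphi$ are conserved, and
\begin{equation}\label{W}
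e^{2\gamma}(\dot r^2+\dot z^2)=W:=E^2-\epsilon e^{-2U}-\frac{L^2e^{-4U}}{r^2}.
\end{equation}
By the \emph{orbit} of a geodesic we mean its projection to the $(r,z)$ half-plane.

\subsection{A Plane with the Ring at Infinity}

Let $\zeta=r+iz=a\tanh(\chi/2)$, where $\chi=\eta+i\vartheta$. Then $\eta$ and $\pi-\vartheta$ are the usual toroidal coordinates. Define
\[
F=p+iq=\cosh\chi=\frac{a^2+\zeta^2}{a^2-\zeta^2}.
\]
This maps the half-plane $r>0$, with the ring removed, conformally onto $\mathbb C\setminus[-1,1]$. The slit corresponds to the axis and spatial infinity. The equatorial plane corresponds to the real ray $p>1$ inside the ring and to the ray $p<-1$ outside it. Near the ring
\begin{equation}\label{inv}
F=-\frac a{\zeta-a}-\frac12+O(\zeta-a).
\end{equation}
A geodesic \emph{tends to the ring} if $|F|\to\infty$ at its future end.

Write $c=\cosh\eta$, $s=\sinh\eta$, $b=\cos\vartheta$. Then
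\[
p=cb,\qquad |F\pm1|=c\pm b,\qquad r=\frac{as}{c+b},\qquad
|d\zeta|^2=\frac{a^2|dF|^2}{(c+b)^3(c-b)} .
\]
Put
\begin{equation}\label{Lam}
\G=\frac{a^2e^{2\gamma+2U}}{(c+b)^3(c-b)},\qquad \Lambda=\G\,e^{2U}W .
\end{equation}
With $\Pi$ the momentum conjugate to $(p,q)$, the orbits are those of the Hamiltonian $(|\Pi|^2-\Lambda)/(2\G)$ on its zero level. In the time $\lambda$ defined by $d\tau=\G\,d\lambda$, with a prime for $d/d\lambda$, they obey
\begin{equation}\label{newton}
p''=\tfrac12\Lambda_{,p},\qquad q''=\tfrac12\Lambda_{,q},\qquad p'^2+q'^2=\Lambda .
\end{equation}
Where $\Lambda>0$ they are thus geodesics of the Jacobi metric $\Lambda|dF|^2$.

The functions $U$, $\gamma$, $r$ and $\Lambda$ are even in $q$, and we regard them as functions of $(c,b)$. For a real number $p_0$ define
\begin{equation}\label{Ddef}
\D_{p_0}=\frac{(p_0c-b)\,\partial_c+(c-p_0b)\,\partial_b}{c^2-b^2}.
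\end{equation}
Differentiating $c\pm b=|F\pm1|$ gives
\begin{equation}\label{Dprop}
\partial_p=\D_{p_0}\big|_{p_0=p}=\frac{b\,s^2\partial_c+c(1-b^2)\partial_b}{c^2-b^2},
\qquad q\,\partial_p+(p_0-p)\,\partial_q=q\,\D_{p_0}.
\end{equation}
So $q\D_{p_0}$ generates the rotations about the point $F=p_0$.

\subsection{Motion away from the Ring}

\begin{lemma}\label{Laway}
A geodesic that does not tend to the ring is future complete. If its orbit also lies in a closed subset of $\mathbb C$ that misses the slit, then it spends an infinite amount of the time $\lambda$ in some compact part $\mathcal C$ of that subset.
\end{lemma}

\begin{proof}
Choose $R>2$ with $\liminf|F|<R$. On $|F|\le R+1$ the function $\gamma$ is bounded, so $|\dot\zeta|$ is bounded by (\ref{W}). If the orbit crosses the shell $R\le|F|\le R+1$ infinitely often, each crossing takes a definite amount of $\tau$. Otherwise the orbit eventually stays in $|F|\le R+1$. Then in any bounded interval of $\tau$ its position and velocity stay in a compact set, so it can be continued. In both cases it spends infinite $\tau$ in $|F|\le R+1$. The second claim follows because $\G$ is bounded on compact sets that miss the slit.
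\end{proof}

\section{The Potentials of the Ring}\label{POT}

Let $\K$ be the complete elliptic integral of the first kind, and let $k^2=1-e^{-2\eta}$. The potential of the ring is given by
\[
U=\frac{2M\,\K(k)}{\pi|\zeta+a|}=\nu\,|1+e^{-\chi}|\,\K(k).
\]
Landen's transformation turns this into
\begin{equation}\label{U}
U=m\,\sigma H(c),\qquad \sigma=\sqrt{\frac{c+b}{c+1}},\qquad H=\frac2\pi\K\!\left(\tanh\frac\eta2\right).
\end{equation}
At the center of the ring $U=m$. In Appendix~A we show that
\begin{equation}\label{H}
\frac1{4(c+1)}\le H_{,c}\le\frac1{\pi(c+1)},\qquad 1\le H\le1+\frac{c-1}8 .
\end{equation}
Since $\sigma\le1$ and $\sigma_{,c}\ge0$, it follows that
\begin{equation}\label{Ub}
U_{,b}=\frac U{2(c+b)},\qquad U_{,c}\ge\frac{m\sigma}{4(c+1)},\qquad U\le m+\nu\ln\frac{c+1}2 .
\end{equation}

For $\gamma$ we need only the gradient. Put
\[
Q=\frac{d\K(k)}{d\eta},\qquad P=\K(k)-Q,\qquad u=e^{-\eta}P/Q .
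\]
Then
\[
U_{,\eta}-iU_{,\vartheta}=\nu\,\frac{|1+e^{-\chi}|}{1+e^{-\chi}}\,(Q-Pe^{-\chi}).
\]
We have $d\zeta/d\chi=a/(1+F)$ and $1+F=\frac12e^{\chi}(1+e^{-\chi})^2$. Equation (\ref{quad}) therefore becomes
\begin{equation}\label{gchi}
\gamma_{,\eta}-i\gamma_{,\vartheta}=\nu^2s\,e^{i\vartheta}(Q-Pe^{-\chi})^2 ,
\end{equation}
that is,
\begin{equation}\label{gcb}
\gamma_{,c}=\nu^2Q^2\left[b(1+u^2)-2u\right],\qquad \gamma_{,b}=\nu^2Q^2s\,(1-u^2).
\end{equation}
Appendix~A also gives
\begin{equation}\label{uQ}
Q\ge\pi/4,\qquad 0<u\le e^{-\eta/2}.
\end{equation}
Hence $\gamma_{,b}\ge0$. Moreover, by (\ref{Dprop}),
\begin{equation}\label{gp}
\gamma_{,p}=\frac{\nu^2Q^2s}{c^2-b^2}\left[s(b-u)^2+(1-b^2)(c-e^\eta u^2)\right]\ge0 .
\end{equation}
So $\gamma$ is monotone in $p$ in the whole plane, which is the reason for using this coordinate.

We turn to the behavior near the ring. Write $f=O_*(f_0)$ if the derivatives of $f$ of each order $j\ge0$ in $(p,q)$ are $O(|F|^{-j}f_0)$ as $|F|\to\infty$. One has $\K(k)=\eta K_1(e^{-2\eta})+K_2(e^{-2\eta})$, where $K_1$ and $K_2$ are analytic at $0$, $K_1(0)=1$ and $K_2(0)=\ln4$ \cite{NIST}. By (\ref{gchi}),
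\[
\gamma_{,p}-i\gamma_{,q}=\nu^2\,\frac{1-e^{-2\eta}}{1-e^{-2\chi}}\,(Q-Pe^{-\chi})^2
=\nu^2+O_*\!\left(\frac{\ln|F|}{|F|}\right).
\]
Consequently
\begin{equation}\label{asym}
\frac U\nu=\ln(8|F|)+O_*\!\left(\frac{\ln|F|}{|F|}\right),\qquad
\frac\gamma{\nu^2}=p+O_*(\ln^2|F|),
\end{equation}
where the left sides do not depend on $\nu$. In particular $W\to E^2>0$ at the ring. For large $|F|$ the function $h=\frac12\ln\Lambda$ is therefore defined, and
\begin{equation}\label{h}
\nabla h=(\nu^2,0)+O_*\!\left(\frac{\ln|F|}{|F|}\right),\qquad
\nabla h_{,E},\ \nabla h_{,L}=O_*\!\left(\frac1{|F|}\right).
\end{equation}
These estimates are locally uniform in $(E,L)$. Since $h$ is even in $q$, integration of $h_{,qq}$ from $q=0$ gives, for large $|p|$,
\begin{equation}\label{hq}
|h_{,q}|\le C\,|q|\,\frac{\ln|p|}{p^2}.
\end{equation}

\section{Geodesics near the Ring}\label{NEAR}

Let $\ell$ be the Euclidean arc length of an orbit in the $F$ plane, and write $dF/d\ell=e^{i\theta}$. By (\ref{newton}) and (\ref{h}),
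\begin{equation}\label{theta}
\frac{d\theta}{d\ell}=-h_{,p}\sin\theta+h_{,q}\cos\theta=-\nu^2\sin\theta+o(1)
\qquad(|F|\to\infty).
\end{equation}
The direction $\theta=0$, which points to the inner rim, is stable. The direction $\theta=\pi$, which points to the outer rim, is unstable.

On an arc that is a graph $q(p)$, the slope $y=dq/dp$ satisfies
\begin{equation}\label{graph}
\frac{dy}{dp}=(1+y^2)(h_{,q}-h_{,p}\,y).
\end{equation}
Take $R$ large, so that $h_{,p}\ge\nu^2/2$ for $|p|\ge R$. Consider an arc with $|y|\le1$ over an interval $[p_1,p_2]$ on which $|p|\ge R$. From (\ref{graph}) and (\ref{hq}),
\begin{equation}\label{ypt}
|y(p)|\le|y(p_1)|\,e^{-\nu^2(p-p_1)/2}+C\int_{p_1}^pe^{-\nu^2(p-x)/2}\,\frac{\ln|x|}{x^2}\,|q(x)|\,dx .
\end{equation}
Let $q_0$ be the value of $q$ at any point of the arc, so that $\sup|q|\le|q_0|+\int|y|\,dp$. Integrating (\ref{ypt}) and absorbing the last integral, we get for large $R$
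\begin{equation}\label{var}
\int_{p_1}^{p_2}|y|\,dp\le C\,|y(p_1)|+C\,\frac{\ln R}R\,|q_0| ,
\end{equation}
with $C$ independent of $R$, $p_1$ and $p_2$.

\subsection{Capture and Collision}

Let $\mathcal K=R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}$ be the Kretschmann scalar.

\begin{theorem}\label{T1}
A causal geodesic that tends to the ring does so in one of two ways.

\noindent{\rm(i) Capture.} It tends to the inner rim as $\tau\to\infty$, and
\[
a-r\sim\frac{M^2}{\pi^2a\ln\tau},\qquad \mathcal K=\tau^{-4+o(1)} .
\]
{\rm(ii) Collision.} It reaches the outer rim at a finite value $\tau_*$, and
\[
r-a\sim\frac{M^2}{\pi^2a\,|\ln(\tau_*-\tau)|},\qquad \mathcal K=(\tau_*-\tau)^{-4+o(1)} .
\]
In both cases the limit $\beta=\lim az/(r-a)^2$ exists and is finite. For each $\epsilon$, each $E>0$ and all real $L$ and $\beta$ there is exactly one colliding orbit. The colliding geodesics are the only future incomplete causal geodesics. Their initial data have measure zero, both among timelike and among null initial data.
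\end{theorem}

\begin{proof}
\emph{The two cases.} Along the orbit $\ell\to\infty$, and (\ref{theta}) gives
\[
\frac{d\cos\theta}{d\ell}=\nu^2\sin^2\theta+o(1).
\]
For any $\delta>0$, therefore, $\cos\theta$ eventually increases at a definite rate whenever $|\cos\theta|\le1-\delta$. It follows that $\cos\theta\to1$ or $\cos\theta\to-1$. So the orbit is eventually a graph, with $y\to0$ and with $p\to+\infty$ or $p\to-\infty$. By (\ref{var}), $q$ has finite total variation, and so it has a limit $\beta$. By (\ref{inv}),
\[
r-a\sim-a/p,\qquad az/(r-a)^2\to\beta .
\]

\emph{Rates.} From (\ref{W}) and (\ref{asym}),
\[
d\tau=e^\gamma W^{-1/2}|d\zeta|=\exp\left(\nu^2p+O(\ln^2|p|)\right)|dp| .
\]
If $p\to+\infty$, then $\ln\tau\sim\nu^2p$. If $p\to-\infty$, then $\tau$ has a finite limit $\tau_*$ and $\ln(\tau_*-\tau)\sim\nu^2p$. This gives the two laws for $r$.

In a static vacuum spacetime the Riemann tensor is determined by the trace-free tidal tensor $\mathcal E_{ij}=e^U\nabla_i\nabla_je^{-U}$, where $\nabla$ is the connection of the spatial metric, and $\mathcal K=8\mathcal E_{ij}\mathcal E^{ij}$. The meridional part of the spatial metric is $\G|dF|^2$. Along the orbit, $\frac12\ln\G$ has gradient $(\nu^2,0)+o(1)$. Also $U_{,p}\sim\nu/p$, $U_{,q}=o(1/|p|)$, and the second partial derivatives of $U$ are $O(p^{-2})$. In the static orthonormal frame this gives
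\[
\mathcal E_{\hat p\hat p}\sim\frac{\nu^3}{p\,\G},\qquad
\mathcal E_{\hat\imath\hat\jmath}=O\!\left(\frac1{|p|\,\G}\right).
\]
Hence $\mathcal K=\exp(-4\nu^2p+O(\ln^2|p|))$, which gives the two laws for $\mathcal K$.

\emph{The colliding orbits.} Fix $\beta$, and write (\ref{graph}) as
\[
\frac{dy}{dp}+\nu^2y=N:=(1+y^2)h_{,q}+\left[\nu^2-(1+y^2)h_{,p}\right]y,
\qquad q=\beta+\int_{-\infty}^py .
\]
On continuous functions on $(-\infty,-R]$ use the norm $\|y\|=\sup|p|^{3/2}|y(p)|$, and define
\[
(\mathcal Ty)(p)=\int_{-\infty}^pe^{-\nu^2(p-x)}N\big(x,q(x),y(x)\big)\,dx .
\]
On the unit ball $|q-\beta|\le2|p|^{-1/2}$. There (\ref{h}), (\ref{hq}) and evenness in $q$ give
\[
|N|+|N_{,q}|+|N_{,E}|+|N_{,L}|\le C\,\frac{\ln|p|}{p^2},\qquad |N_{,y}|\le C\,\frac{\ln|p|}{|p|}.
\]
Thus $\|\mathcal Ty\|\le CR^{-1/2}\ln R$, and $\mathcal T$ has Lipschitz constant at most $CR^{-1}\ln R$. For large $R$ it has a unique fixed point in the unit ball. This is a colliding orbit with limit $\beta$, and it is a locally Lipschitz function of $(\beta,E,L)$.

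Conversely, take any colliding orbit with limit $\beta$. Letting $p_1\to-\infty$ in (\ref{ypt}) gives $y=O(p^{-2}\ln|p|)$. For large $R$ the orbit is therefore a fixed point in the unit ball, which proves uniqueness.

\emph{Completeness.} By Lemma~\ref{Laway} and (i), only colliding geodesics are future incomplete. Their initial data are covered by countably many locally Lipschitz maps of six parameters: $\beta$, $E$, $L$, and shifts of $t$, $\varphi$ and $\tau$. For each $\epsilon$ the space of initial data has dimension seven, so these data have measure zero.
\end{proof}

A frame carried in parallel by a captured particle differs from the static frame by a Lorentz transformation with factor $Ee^U$, which grows only like a power of $p$. So the particle also feels tidal forces that decay, at least as fast as $\tau^{-2+o(1)}$.

\subsection{Reflection at the Outer Rim}

A particle that narrowly misses a collision is thrown back in a definite way. We call $\beta$ the \emph{label} of a colliding orbit.

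\begin{proposition}\label{Prefl}
Fix $\epsilon$, $E$ and $L$. Let $\Gamma_n$ be orbits that do not collide, and whose initial data converge to those of the colliding orbit with label $\beta$. Then, after forward shifts of their parameters, a subsequence converges to the reverse of the colliding orbit with label $\beta+\pi/\nu^2$ or $\beta-\pi/\nu^2$.
\end{proposition}

\begin{proof}
Let $0<\delta<1$. Choose $R$ so large that $R^{-1}\ln R<\delta$, that $|h_{,q}|<\delta h_{,p}$ for $p\le-R$, and that the final arc of the limit orbit has $|y|<\delta$ and $|q-\beta|<\delta$ for $p\le-R$.

For large $n$, $\Gamma_n$ crosses $p=-R$ close to this arc. Since it does not collide, it then reaches a first point where $|y|=\delta$. The abscissa of this point tends to $-\infty$ with $n$, by continuous dependence on initial data. By (\ref{var}), $q=\beta+O(\delta)$ there.

Next, by (\ref{theta}), the angle $\theta$ moves from $\pm(\pi-\arctan\delta)$ to $\pm\arctan\delta$, within a length that is bounded independently of $n$. During this turn $q$ changes by
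\[
\int\sin\theta\,d\ell=\pm\frac{\pi-2\arctan\delta}{\nu^2}+o(1)\qquad(n\to\infty).
\]
After the turn $p$ increases. Because $|h_{,q}|<\delta h_{,p}$, equation (\ref{graph}) preserves $|y|\le\delta$ until $p=-R$. By (\ref{var}) again, $q=\beta\pm\pi/\nu^2+O(\delta)$ on this outgoing arc.

Pass to a subsequence with a fixed sign and with convergent outgoing data at $p=-R$. The limit orbit, followed backwards, has $|y|\le\delta$ for all $p\le-R$. So its reverse collides, with label $\beta\pm\pi/\nu^2+O(\delta)$. A smaller $\delta$ selects subarcs of the same outgoing arcs, and hence the same limit orbit. The label is therefore exactly $\beta\pm\pi/\nu^2$.
\end{proof}

This is the analog of a familiar fact: geodesics that graze the tip of a cone sweep an angle $\pi$ around it (see, for example, \cite{MW}). Here the angle is $\nu^2q$, and it ranges over the whole real line.

\subsection{A Torus of No Return}

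Put
\[
p_*=13+\frac{10}{\nu^2},\qquad\text{so that}\qquad \nu p_*\ge2\sqrt{130}>22 .
\]

\begin{lemma}\label{LD}
For all $\epsilon$, $E$ and $L$, one has $\D_{p_0}\Lambda>0$ wherever $W\ge0$ and $p_*\le p_0\le c$.
\end{lemma}

\begin{proof}
Write $\D=\D_{p_0}$. Since $c\ge13$, we have $e^\eta>25$ and $u<1/5$. By (\ref{gcb}) and (\ref{uQ}),
\begin{align*}
\frac{(c^2-b^2)\D\gamma}{\nu^2Q^2}
&=cs(1-u^2)+p_0b\,(e^{-\eta}+e^\eta u^2)-b^2(1+u^2)-2u(p_0c-b)\\
&\ge\tfrac{24}{25}\,cs-\tfrac{26}{25}(c+1)-\tfrac25(c^2+1)>0.46\,c^2 .
\end{align*}
Hence $\D\gamma>\nu^2/4$. On the other hand,
\[
\D\ln\left[(c+b)^3(c-b)\right]=\frac{3(p_0+1)}{(c+b)^2}+\frac{p_0-1}{(c-b)^2}
\le\frac{4c+2}{(c-1)^2}<\frac5c<\frac{\nu^2}2 .
\]
Both coefficients in (\ref{Ddef}) are nonnegative, so (\ref{Ub}) gives
\[
(c^2-b^2)\D U\ge\frac{m\sigma p_0(c-1)}{4(c+1)}\ge\frac{\pi\nu p_0}4\left(\frac67\right)^{3/2}>13 .
\]
These three estimates show that $\D\ln(\G e^{2U})>0$.

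Next, since $|1+cb|\le c+b$,
\[
(c^2-b^2)\D\ln r=\frac{(p_0c-b)(1+cb)}{s^2(c+b)}-\frac{c-p_0b}{c+b}
\ge-\frac{c^2+1}{c^2-1}-\frac{2c}{c-1}>-4 .
\]
Thus $\D(2U+\ln r)>0$. From (\ref{W}),
\begin{equation}\label{dW}
dW=2\epsilon e^{-2U}dU+\frac{2L^2e^{-4U}}{r^2}\,d(2U+\ln r).
\end{equation}
So $\D W>0$, unless $\epsilon=L=0$, in which case $W=E^2$ is a positive constant. The claim now follows from (\ref{Lam}).
\end{proof}

The half-plane $p\ge p_*$ corresponds to the region
\[
\mathcal S=\left\{\frac{a^4-(r^2+z^2)^2}{[(r-a)^2+z^2]\,[(r+a)^2+z^2]}\ge13+\frac{10\pi^2a^2}{M^2}\right\}.
\]
This is a solid torus that touches the ring from the inside.

\begin{theorem}\label{T2}
A causal geodesic is captured if and only if at some instant $p\ge p_*$ and $p'\ge0$. In particular, every causal geodesic that enters $\mathcal S$ from outside stays in $\mathcal S$ and is captured. The initial data of the captured geodesics form a nonempty open set.
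\end{theorem}

\begin{proof}
In $\mathcal S$ we have $p_*\le p\le c$. Lemma~\ref{LD} with $p_0=p$ gives $p''>0$ there. From the given instant on, $p$ is therefore convex and strictly increasing. If the geodesic did not tend to the ring, Lemma~\ref{Laway} would give $\lambda\to\infty$, and hence $p\to\infty$, a contradiction. So it tends to the ring, and it is captured because $p\ge p_*$.

Conversely, a captured geodesic eventually has $p>p_*$ and $p'>0$. This is an open condition on the initial data.
\end{proof}

\section{Geodesics of Low Energy}\label{LOW}

We now show that at low energy no other fate is possible. On the inner side we use the convexity of $p$. On the outer side we use an angle that obeys the equation of an inverted pendulum. For heavy rings both properties hold up to the energy $e^{-m}$ of a particle at rest at the center.

\subsection{Heavy Rings}

\begin{lemma}\label{Lheavy}
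Let $m\ge16/3$, $\epsilon=1$ and $E<e^{-m}$. At every point with $W\ge0$,

\noindent{\rm(a)} $\partial_b\left[(c^2-b^2)\Lambda\right]>0$;

\noindent{\rm(b)} $\Lambda_{,p}>0$, provided that $p\ge0$.
\end{lemma}

\begin{proof}
At such a point $U>m>1$.

(a) We have $(c^2-b^2)\Lambda=a^2e^{2\gamma+4U}(c+b)^{-2}W$. By (\ref{Ub}),
\[
\partial_b\left[4U-2\ln(c+b)\right]=2\,\partial_b(2U+\ln r)=\frac{2(U-1)}{c+b}>0 .
\]
Also $\gamma_{,b}\ge0$, and $W_{,b}>0$ by (\ref{dW}). This proves (a).

(b) Here $0\le b\le1$. Let $\alpha=\partial_p\ln(c+b)=(1+p)/(c+b)^2>0$, and split it as $\alpha=\alpha_1+\alpha_2$, where
\[
\alpha_2=\partial_p\ln(c+1)=\frac{b(c-1)}{c^2-b^2}\ge0,\qquad
\alpha_1=\frac{(1-b)(c+2bc-b)}{(c+b)^2(c-b)}\ge0 .
\]
Then $\partial_p\ln\sigma=\alpha_1/2$. Moreover $1-\sigma\le1-\sigma^2=(1-b)/(c+1)$, and comparison of the two formulas gives $(1-\sigma)\alpha_2\le\alpha_1$. From (\ref{U}) and (\ref{H}),
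\begin{equation}\label{Up}
U_{,p}\ge\tfrac12U\alpha_1+\tfrac14m\sigma\alpha_2\ge\tfrac14m\,\alpha .
\end{equation}
Since $\partial_p\ln r\ge-\alpha$, we get $\partial_p(2U+\ln r)>0$. By (\ref{dW}), $W_{,p}\ge2e^{-2U}U_{,p}>0$. This proves (b) where $W=0$.

Suppose that $W>0$. We have $W<e^{-2m}-e^{-2U}$, and $0<U-m\le m(c-1)/8$ by (\ref{H}). Using (\ref{Up}) and the inequality $x/(e^x-1)\ge1-x/2$ for $x>0$, we find
\[
\frac{W_{,p}}W>\frac{2U_{,p}}{e^{2(U-m)}-1}\ge\frac{U_{,p}}{U-m}-U_{,p}\ge\frac{2\alpha}{c-1}-U_{,p}.
\]
The factor $c-b$ in (\ref{Lam}), which vanishes at the center, contributes
\[
\partial_p\ln(c-b)=\frac{cb-1}{(c-b)^2}\le\frac{b(c-1)}{(c-b)^2}
=\alpha_2\,\frac{c+b}{c-b}\le\alpha+\frac{2\alpha}{c-1}.
\]
The two terms $2\alpha/(c-1)$ cancel. With (\ref{gp}) and (\ref{Up}) we obtain
\begin{align*}
\partial_p\ln\Lambda&=2\gamma_{,p}+4U_{,p}-3\alpha-\partial_p\ln(c-b)+W_{,p}/W\\
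&>3U_{,p}-4\alpha\ \ge\ \left(\tfrac34m-4\right)\alpha\ \ge\ 0 .\qedhere
\end{align*}
\end{proof}

\subsection{Capture of Almost Every Particle}

Given a geodesic, let $\Hill$ be the connected component of $\{W\ge0\}$ that contains its orbit.

\begin{theorem}\label{T3}
A causal geodesic tends to the ring, both in the future and in the past, in each of the following cases.

\noindent{\rm(A)} It is timelike, $m\ge16/3$ and $E<e^{-m}$.

\noindent{\rm(B)} The set $\Hill$ lies in $\{c>p_*\}$.

\noindent Case {\rm(B)} includes every timelike geodesic with $E<e^{-m}(7+5/\nu^2)^{-\nu}$. It also includes every causal geodesic that starts in $\{c>p_*\}$ with $|L|/E>\max_{c=p_*}re^{2U}$. Within each of these ranges of initial data, the captured geodesics form an open dense set of full measure.
\end{theorem}

\begin{proof}
The first range lies in case (B) by the last inequality of (\ref{Ub}), because $U\ge-\ln E$ on $\Hill$. The second does because $W<0$ on the curve $c=p_*$. The last sentence of the theorem follows from the first sentence and Theorems~\ref{T1} and~\ref{T2}. By time reversal, it remains only to show that the geodesic tends to the ring in the future.

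In both cases $\Hill$ is closed in $\mathbb C$ and misses the slit. Put $p_0=0$ in case (A) and $p_0=p_*$ in case (B). We first establish three facts.

\emph{Convexity.} On $\Hill\cap\{p\ge p_0\}$ we have $p''>0$. This is Lemma~\ref{Lheavy}(b) or Lemma~\ref{LD}.

\emph{Pendulum equation.} On $\Hill\cap\{p\le p_0\}$ there is an angle $\psi\in[-\pi/2,\pi/2]$, which vanishes exactly on the outer equatorial ray, such that
\begin{equation}\label{pend}
(\omega\psi')'=\Theta\sin\psi
\end{equation}
with continuous positive functions $\omega$ and $\Theta$ of position. In case (A) take $\psi=\pi-\vartheta$ and $\omega=c^2-b^2$. Then $|dF|^2=\omega(d\eta^2+d\psi^2)$ and $b=-\cos\psi$. So (\ref{newton}) gives (\ref{pend}) with $\Theta=(\omega\Lambda)_{,b}/(2\omega)$, which is positive by Lemma~\ref{Lheavy}(a). In case (B) write $F=p_*-\rho e^{-i\psi}$ and take $\omega=\rho^2$. By (\ref{Dprop}), $\Theta=\frac12\rho\,\D_{p_*}\Lambda$, which is positive by Lemma~\ref{LD}.

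\emph{Equatorial orbits.} Every orbit in $\Hill$ on the outer ray $b=-1$ collides, with label $0$. Indeed, on this ray
\[
(2U+\ln r)_{,c}=\frac{2U-1}{c^2-1}+2m\sigma H_{,c}.
\]
This is positive in case (A), since $U>1$. It is positive in case (B) by (\ref{H}), since $\sigma>0.9$ and $\nu(c-1)>20$. The case $\epsilon=L=0$ cannot occur, because $W$ would then be positive everywhere. So $W_{,c}>0$ by (\ref{dW}). An orbit moving towards the ring therefore never turns. An orbit moving away from it meets a simple zero of $W$ and turns back.

Suppose now that a geodesic in $\Hill$ does not tend to the ring. By Lemma~\ref{Laway} it spends infinite time $\lambda$ in a compact set $\mathcal C\subset\Hill$. It can never have $p\ge p_0$ and $p'\ge0$ together, since convexity would then give $p\to\infty$. Nor can it stay in $p\ge p_0$ for ever with $p'<0$, since $p''$ has a positive lower bound on $\mathcal C\cap\{p\ge p_0\}$. Hence $p<p_0$ from some time on.

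From that time on consider $I=\omega\psi\psi'$. By (\ref{pend}),
\[
I'=\omega\psi'^2+\Theta\,\psi\sin\psi\ge0 .
\]
If $I$ were ever positive, $(\psi^2)'=2I/\omega$ would stay positive, with a positive lower bound on $\mathcal C$. This is impossible because $\psi$ is bounded. So $I\le0$ throughout. Hence $|\psi|$ does not increase, and $\int I'\,d\lambda<\infty$.

It follows that there are times $\lambda_n\to\infty$ at which the orbit is in $\mathcal C$ and $\psi,\psi'\to0$. By monotonicity, $\psi\to0$ as $\lambda\to\infty$. Along a subsequence, the positions and velocities at $\lambda_n$ converge to those of an orbit on the outer ray. That orbit collides, with label $0$.

Apply Proposition~\ref{Prefl} to our orbit restarted at the times $\lambda_n$. It shows that at arbitrarily late times our orbit comes arbitrarily close to any given point of a colliding orbit with label $\pm\pi/\nu^2$. That orbit has points with $p<p_0$ and $\psi\ne0$. This contradicts $\psi\to0$.
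\end{proof}

\subsection{The Critical Energy}

Let $E_*$ be the largest number such that every timelike geodesic with $E<E_*$ tends to the ring, whatever its angular momentum. By Theorem~\ref{T1}, almost every such geodesic is captured.

\begin{theorem}\label{T4}
For every ring,
\[
e^{-m}\left(7+5/\nu^2\right)^{-\nu}\le E_*\le e^{-m}.
\]
If $M\ge16a/3$, then $E_*=e^{-M/a}$. As $M/a\to0$,
\[
\ln E_*=\frac{2M}{\pi a}\ln\frac Ma+O\!\left(\frac Ma\right).
\]
\end{theorem}

\begin{proof}
A particle at rest at the center stays there, and it has $E=e^{-m}$. Together with Theorem~\ref{T3} this proves the first two statements. It also gives $\ln E_*\ge2\nu\ln\nu+O(\nu)$ as $\nu\to0$.

For the opposite bound we construct a periodic orbit that loops around the wire. Az\^evedo and Ontaneda \cite{AO} found such orbits for the Newtonian ring by perturbing a straight wire, and we use the same idea. Fix a small $\delta>0$, and take
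\[
\epsilon=1,\qquad L=0,\qquad E=(8\delta/\nu^2)^{-\nu},\qquad F=\frac{\delta}{\nu^2w}.
\]
Let $\nu\to0$. By (\ref{asym}), with all derivatives on compact subsets of $0<|w|<1$,
\[
U\to0,\qquad\gamma\to\delta\,\mathrm{Re}\frac1w,\qquad\frac{E^2e^{2U}-1}{2\nu}\to\ln\frac1{|w|}.
\]
After multiplication by a constant, the Jacobi metric $\Lambda|dF|^2$ therefore converges smoothly to
\[
g_\delta=e^{2\delta\,\mathrm{Re}(1/w)}\,\ln\frac1{|w|}\;|dw|^2 .
\]
With $w=e^{x+i\xi}$ we have $g_0=e^{2f(x)}(dx^2+d\xi^2)$, where $f=x+\frac12\ln(-x)$. At $x=-1/2$ one finds $f_{,x}=0$ and $f_{,xx}=-2$. So this circle is a closed geodesic of $g_0$, and its return map has the multipliers $e^{\pm2\pi i\sqrt2}\ne1$.

By the implicit function theorem, $g_\delta$ has a nondegenerate closed geodesic for some fixed $\delta>0$. By the same theorem, so does the Jacobi metric for all small $\nu$. This orbit does not tend to the ring. Hence $\ln E_*\le\ln E=2\nu\ln\nu-\nu\ln(8\delta)$.
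\end{proof}

For light rings, then, $E_*<e^{-m}$. So some lower bound on $M/a$ is necessary for the equality $E_*=e^{-M/a}$.

\section{Discussion}

The picture suggested in \cite{DLO} is correct in a precise sense. Among the geodesics that tend to the ring, all but a null set approach the inner rim along the equatorial direction and need infinite affine parameter to do so. Their apparent freezing is the logarithmic law of Theorem~\ref{T1}. The repulsion seen near the outer rim agrees with the reflection law of Proposition~\ref{Prefl}.

Three qualifications are needed. First, some particles do hit the ring, and they need not move in the equatorial plane: there is one such orbit for each $E$, $L$ and $\beta$. Second, \cite{DLO} states that the curvature invariants diverge on approach from the inside. Along captured geodesics the Kretschmann scalar tends to zero instead, and the divergence belongs to the collisions. For free particles the inner rim thus acts as a second infinity, like the one found for the Curzon solution in \cite{ScSz}. Third, there are orbits that never tend to the ring, and Theorem~\ref{T4} locates the energy at which they first appear.

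The alternative of capture or collision, and the reflection law, use only the behavior of the metric near the ring. Suppose that we add a potential which is harmonic near the ring and even in $z$, such as that of a central black hole. By (\ref{quad}), this changes the gradients of $U$ and $\gamma$ in the $F$ plane by $O_*(|F|^{-2})$ and $O_*(|F|^{-1})$ respectively. So (\ref{h}) and (\ref{hq}) still hold, and these two results carry over to the superposition of a ring and a black hole studied in \cite{SS,WSS}.

We have not found the exact value of $E_*$ for $M<16a/3$, and we do not claim that the constant $16/3$ is optimal. For $M=a$, Theorem~\ref{T4} gives $0.10<E_*\le e^{-1}$. Above $E_*$ the captured set is still open and nonempty, but we have not determined its size.

\section*{A. Inequalities for Elliptic Integrals}

We use the standard power series and differentiation formulas for complete elliptic integrals \cite{NIST}.

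\emph{Proof of (\ref{H}).} Let $x=\tanh^2(\eta/2)=(c-1)/(c+1)$. Then
\[
H=\sum_{j\ge0}a_jx^j,\qquad a_j=\left[4^{-j}\binom{2j}{j}\right]^2 .
\]
For $j\ge1$ the ratio of consecutive terms of the sequence $ja_j$ is $(2j+1)^2/[4j(j+1)]>1$. So $ja_j$ increases from $1/4$ to its limit, which is $1/\pi$ by Wallis' formula. Therefore
\[
\frac1{4(1-x)}\le\frac{dH}{dx}\le\frac1{\pi(1-x)},\qquad 0\le H-1\le\frac x{4(1-x)} .
\]
Since $1-x=2/(c+1)$ and $dx/dc=2/(c+1)^2$, this is (\ref{H}).

\emph{Proof of (\ref{uQ}).} With $\Delta=(1-k^2\sin^2\xi)^{1/2}$, the differentiation formulas read
\[
Q=\int_0^{\pi/2}\frac{\cos^2\xi}\Delta\,d\xi,\qquad
P=\int_0^{\pi/2}\frac{\sin^2\xi}\Delta\,d\xi,\qquad
\frac{dQ}{d\eta}=\frac{P-Q}{e^{2\eta}-1}.
\]
Since $\Delta\le1$, we have $Q\ge\pi/4$. Using $d(P+Q)/d\eta=Q$, we find that the ratio $Z=P/Q>0$ satisfies
\[
\frac{dZ}{d\eta}=\frac{e^{2\eta}-Z^2}{e^{2\eta}-1},\qquad Z(0)=1 .
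\]
Wherever $Z>e^{\eta/2}$ this gives
\[
\frac{dZ}{d\eta}<\frac1{1+e^{-\eta}}\le\frac12e^{\eta/2}.
\]
Thus $Z-e^{\eta/2}$ vanishes at $\eta=0$ and decreases wherever it is positive, so it is never positive. Hence $u=e^{-\eta}Z\le e^{-\eta/2}$.

\end{document}
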